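# A short proof of the Veldkamp and Azumaya theorems for modular finite W-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shu and Zeng determined the centre of a finite $W$-algebra in characteristic $p$ and showed that its Azumaya locus is its smooth locus. We deduce both results, under the standard hypotheses, from one computation in local coordinates on the Slodowy slice. The proof uses no representation theory of $\mathfrak g$, no normality theorem for fibres of the adjoint quotient, and no theory of Auslander-regular rings. It does not assume the corresponding theorems for $U(\mathfrak g)$.

## 1. Introduction

### 1.1 The theorem

Let $k$ be an algebraically closed field of characteristic $p>0$. Let $G$ be a connected reductive group of rank $r$ over $k$, with Lie algebra $\mathfrak g$. We assume the *standard hypotheses*: the derived group of $G$ is simply connected, $p$ is good, and $\mathfrak g$ has a non-degenerate invariant symmetric form $(\,,\,)$.

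Fix a nilpotent $e\in\mathfrak g$, and put $\chi=(e,\cdot)$ and $d=\dim\mathfrak g_e$. Let $\mathfrak g=\bigoplus_j\mathfrak g(j)$ be the Dynkin grading, defined by a cocharacter $\lambda$. Choose a Lagrangian subspace $\mathfrak l\subseteq\mathfrak g(-1)$ as in [GT, §4.1], and put $\mathfrak m=\mathfrak l\oplus\bigoplus_{j\le-2}\mathfrak g(j)$. This is the Lie algebra of a connected unipotent subgroup $M$, and $\chi$ vanishes on $[\mathfrak m,\mathfrak m]$ and on $\mathfrak m^{[p]}$. Let

$$\pi:U(\mathfrak g)\longrightarrow Q=U(\mathfrak g)\big/\,U(\mathfrak g)\{x-\chi(x):x\in\mathfrak m\}$$

be the quotient map. The *finite $W$-algebra* is $A=Q^M$, with product $\pi(u)\pi(v)=\pi(uv)$. For $p\gg0$ this is Premet's reduction modulo $p$ of the complex finite $W$-algebra [GT, Lemma 4.4, Theorem 7.3], denoted $\mathcal T(\mathfrak g,e)$ in [SZ1].

Let $Z_p(\mathfrak g)$ be the algebra generated by all $x^p-x^{[p]}$ with $x\in\mathfrak g$. The centre $Z$ of $A$ contains the $p$-centre and the Harish-Chandra centre,

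$$Z_0=\pi(Z_p(\mathfrak g))^M,\qquad Z_1=\pi(U(\mathfrak g)^G).$$

As in [SZ1], choose $g_1,\dots,g_r\in U(\mathfrak g)^G$ whose symbols $P_1,\dots,P_r$ for the standard filtration freely generate $S(\mathfrak g)^G$, and put $f_i=\pi(g_i)$. We use multi-index notation, with $\Lambda_n=\{0,\dots,p-1\}^n$.

For a maximal ideal $\mathfrak n$ of $Z$, the localization $A_{\mathfrak n}$ is *Azumaya* if it is free of finite rank over $Z_{\mathfrak n}$ and the map

$$\mu:A\otimes_ZA^{\mathrm{op}}\to\operatorname{End}_Z(A),\qquad \mu(a\otimes b)(x)=axb,$$

becomes bijective after localizing at $\mathfrak n$.

**Theorem 1** (Shu–Zeng).

1. *$Z$ is a free $Z_0$-module with basis $\{f^t:t\in\Lambda_r\}$. In particular, $Z_0$ and $Z_1$ generate $Z$.*
2. *Multiplication $Z_0\otimes_{Z_0\cap Z_1}Z_1\to Z$ is an isomorphism of algebras.*
3. *For a maximal ideal $\mathfrak n$ of $Z$, the following are equivalent:*
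   - *$\mathfrak n$ is a smooth point of $\operatorname{Specm}Z$;*
   - *$A_{\mathfrak n}$ is Azumaya;*
   - *$\mathfrak n$ annihilates a simple $A$-module of maximal dimension.*

   *This maximal dimension is $p^{(d-r)/2}$.*

### 1.2 Earlier proofs

For $e=0$, the description of the centre goes back to Veldkamp [V], and part 3 to Brown and Goodearl [BG]; see also [BGo]. Shu and Zeng proved Theorem 1 for $G$ simple and $p\gg0$ in [SZ1], and adapted the argument to the standard hypotheses in [SZ2]. The proof in [SZ1] uses:

- Veldkamp's theorem for $U(\mathfrak g)$;
- Premet's Morita equivalence and the dimensions of simple modules with regular $p$-character;
- an estimate for the degree of the division algebra of fractions of $A$;
- normality of the fibres of the adjoint quotient on the slice, and Serre's normality criterion;
- the Auslander-regular and Macaulay properties, in order to apply [BG, Theorem 3.8].

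Tikaradze [T1, Theorem 2.3] gave a general criterion for the Azumaya and smooth loci to agree that avoids representation theory. He treated Poisson centres in a similar setting in [T2]. To apply these results here, one must know that the nilpotent fibre of the slice is normal with symplectic smooth locus. The proof in [T1] uses completed Rees algebras, a theorem of Bezrukavnikov and Kaledin on quantizations, and [BG, Theorem 3.8].

### 1.3 What is new

Theorem 1 is known, and the contribution is a shorter proof that needs none of the tools listed in §1.2. The new step is a direct proof that $\mu$ is surjective in codimension one (§3.3). The symbols of left multiplications and commutators are functions and Hamiltonian vector fields. Outside codimension two, these generate a full matrix algebra by Taylor's formula.

This gives a general criterion, Theorem 2, whose only geometric hypothesis is a condition of linear algebra on cotangent spaces. The same condition determines the centre.

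The other steps adapt known ideas and are proved in full. The argument for the centre follows Skryabin [Sk]; compare [T2]. The homological argument in §3.4 is the elementary core of [BG]; compare [BM, §3]. The description of the Poisson form in §4.3 is the Hamiltonian reduction of Gan and Ginzburg [GG].

## 2. Quoted results

**Invariant theory.** Write $\mathfrak g_\eta$ for the stabilizer in $\mathfrak g$ of $\eta\in\mathfrak g^*$. For $F\in S(\mathfrak g)=k[\mathfrak g^*]$, we regard $d_\eta F$ as an element of $\mathfrak g$. We use two classical facts, valid under the standard hypotheses.

**(G1)** $S(\mathfrak g)^G$ is a polynomial ring on $r$ homogeneous generators, and it equals $\operatorname{gr}(U(\mathfrak g)^G)$ for the standard filtration [J1, §9.6].

**(G2)** If $\eta_0\in\mathfrak g^*\cong\mathfrak g$ is regular nilpotent, then $\dim\mathfrak g_{\eta_0}=r$ and $d_{\eta_0}P_1,\dots,d_{\eta_0}P_r$ are linearly independent. See [J2, §7.14], and [GT, §2.2] for smoothness of centralizers.

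**The PBW theorem for $A$.** The Kazhdan filtration of $U(\mathfrak g)$ puts $\mathfrak g(j)$ in degree $j+2$. Commutators lower degree by $2$, and they induce on $\operatorname{gr}U(\mathfrak g)=k[\mathfrak g^*]$ the bracket

$$\{F,F'\}(\eta)=\eta([d_\eta F,d_\eta F']).$$

Give $Q$ the quotient filtration and $A$ the subspace filtration. Then $\operatorname{gr}Q=k[X]$, where $X=\chi+\mathfrak m^\perp\subseteq\mathfrak g^*$. Let $\Sigma\subseteq X$ be the good transverse slice of [GT]. It is an affine space of dimension $d$, and for $p\gg0$ one may take the Slodowy slice.

**(W)** The action map $M\times\Sigma\to X$ is an isomorphism of varieties. Moreover $\operatorname{gr}A=k[X]^M\cong k[\Sigma]$, a polynomial ring on $d$ homogeneous generators of positive degree [GT, Lemma 5.1, Theorem 5.2].

**General algebra.** Besides Nakayama's lemma and Krull's principal ideal theorem, we use the following. Filtrations here are exhaustive and bounded below, with finite-dimensional terms.

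**(A1)** Let $R$ be a filtered algebra such that $\operatorname{gr}R$ is a polynomial ring in finitely many variables. Then $R$ has finite global dimension [MR, 7.6.18]. If $R$ is commutative and $N$ is a filtered module with $\operatorname{gr}N$ finitely generated, then $N$ and $\operatorname{gr}N$ have supports of the same dimension [KL, Proposition 6.6].

**(A2)** A finitely generated module of depth $d$ over a regular local ring of dimension $d$ is free. A Noetherian local ring whose residue field has finite projective dimension is regular [Ma, §19].

**(A3)** Let $R$ be a prime $k$-algebra that is a finite module, of rank $n^2$, over its finitely generated centre. Every simple $R$-module has dimension at most $n$. Equality holds exactly when $R$ is Azumaya at the central annihilator of the module, and such modules exist [BG, Proposition 3.1].

Fact (A3) is used only to restate the Azumaya property in terms of simple modules.

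## 3. A criterion for filtered algebras

In this section $A=\bigcup_{i\ge0}A_{\le i}$ is any filtered $k$-algebra such that

$$S=\operatorname{gr}A=k[x_1,\dots,x_d]$$

is a polynomial ring on homogeneous generators of positive degree. In particular, $A$ is a domain. Let $Z$ be its centre.

Fix $c\ge1$ with $[A_{\le i},A_{\le j}]\subseteq A_{\le i+j-c}$ for all $i,j$. Commutators induce a Poisson bracket of degree $-c$ on $S$. At each point $\eta$ of $\Sigma=\operatorname{Specm}S$, this gives the *Poisson form*

$$(d_\eta u,d_\eta v)\mapsto\{u,v\}(\eta)$$

on $T_\eta^*\Sigma$. Put $S^p=k[x_1^p,\dots,x_d^p]$, and identify $\operatorname{Specm}S^p$ with $\Sigma$ as a topological space.

**Theorem 2.** *Let $Z_0\subseteq Z$ be a subalgebra with $\operatorname{gr}Z_0=S^p$. Let $f_1,\dots,f_r\in Z$ have symbols $\varphi_1,\dots,\varphi_r$. Suppose that there is a closed set $Y\subseteq\Sigma$, empty or of codimension at least $2$, such that for all $\eta\notin Y$,*

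$$d_\eta\varphi_1,\dots,d_\eta\varphi_r\ \text{ is a basis of the radical of the Poisson form at }\eta.\tag{$*$}$$

*Then $\{f^t:t\in\Lambda_r\}$ is a $Z_0$-basis of $Z$, and part 3 of Theorem 1 holds for $A$.*

We will use the usual lifting principle, proved by induction on degree: elements whose symbols form a basis, or a generating set, of the associated graded module themselves form a basis, or a generating set.

For example, choose $a_s\in A$ with symbol $x^s$ for each $s\in\Lambda_d$. Then

$$A_{\le i}=\bigoplus_{s\in\Lambda_d}(Z_0)_{\le i-\deg a_s}\,a_s.\tag{1}$$

So $A$ is free of rank $p^d$ over $Z_0$. Also, $Z_0$ is a polynomial ring on lifts of $x_1^p,\dots,x_d^p$. Hence $Z$ is finite over $Z_0$ and is an affine domain of dimension $d$.

### 3.1 Local coordinates

Put

$$B=S^p[\varphi_1,\dots,\varphi_r]=\sum_{t\in\Lambda_r}S^p\varphi^t.$$

Every Hamiltonian derivation $\{u,\cdot\}$ kills $B$, since it kills $p$-th powers and symbols of central elements.

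**Lemma 3.** *Let $\eta\notin Y$. There are $h\in S^p$ with $h(\eta)\ne0$ and $y_1,\dots,y_{d-r}\in S$ with the following properties.*

*(a) The monomials $\varphi^ty^s$, for $t\in\Lambda_r$ and $s\in\Lambda_{d-r}$, form a basis of $S_h$ over $(S^p)_h$. In particular, the $y^s$ form a basis of $S_h$ over $B_h$.*

*(b) Let $\partial_j$ be the $B_h$-linear operator on $S_h$ that acts on this basis as $\partial/\partial y_j$. Then $\partial_j$ is an $S_h$-linear combination of the derivations $\{y_i,\cdot\}$.*

*Proof.* Choose the $y_j$ among the $x_i$ so that the $d_\eta\varphi_i$ and $d_\eta y_j$ together form a basis of $T_\eta^*\Sigma$. Then the Jacobian determinant $J$ of $(\varphi,y)$ is nonzero at $\eta$. By $(*)$, the $d_\eta y_j$ span a complement to the radical, so $\Delta=\det(\{y_i,y_j\})$ is also nonzero at $\eta$. Put $h=(J\Delta)^p$.

(a) The module $S_h$ is free of rank $p^d$ over $(S^p)_h$. Its fibre at a point $\zeta$ with $h(\zeta)\ne0$ is the local algebra

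$$S\big/\big((x_i-x_i(\zeta))^p:1\le i\le d\big).$$

Since $J(\zeta)\ne0$, the elements $\varphi_i-\varphi_i(\zeta)$ and $y_j-y_j(\zeta)$ generate its nilpotent maximal ideal, and hence generate the algebra. Their $p$-th powers vanish in it. So the $p^d$ monomials $\varphi^ty^s$ span every fibre, and they form a basis by Nakayama's lemma.

(b) The Leibniz rule gives $\{y_i,\cdot\}=\sum_j\{y_i,y_j\}\partial_j$, and $\Delta$ is invertible in $S_h$. ∎

### 3.2 The centre

By Lemma 3(a), the $\varphi^t$ with $t\in\Lambda_r$ are linearly independent over $S^p$. So they form a basis of $B$.

Let $u$ be the symbol of an element of $Z$. Then $\{S,u\}=0$. For each $\eta\notin Y$, Lemma 3(b) gives $\partial_ju=0$ for all $j$, so $u\in B_h$. Thus

$$u=\sum_{t\in\Lambda_r}b_t\varphi^t,\qquad b_t\in(S^p)_h.$$

By linear independence, the rational functions $b_t\in\operatorname{Frac}(S^p)$ do not depend on $\eta$. They are therefore regular outside $Y$. A rational function on affine space that is regular outside codimension two is a polynomial, so $b_t\in S^p$.

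This shows $\operatorname{gr}Z\subseteq B$, and the reverse inclusion is clear. Hence

$$\operatorname{gr}Z=B=\bigoplus_{t\in\Lambda_r}(\operatorname{gr}Z_0)\,\varphi^t.$$

Lifting gives $Z=\bigoplus_{t\in\Lambda_r}Z_0f^t$, the first assertion of Theorem 2.

### 3.3 The map $\mu$ is surjective in codimension one

**Lemma 4.** *The map $\mu$ is surjective at every prime of $Z$ of height at most $1$.*

*Proof.* Let $D\subseteq\operatorname{End}_B(S)$ be the algebra generated by the multiplications by elements of $S$ and by the Hamiltonian derivations. We first show that the finitely generated $S^p$-module $\operatorname{End}_B(S)/D$ is supported in $Y$.

Take $\eta\notin Y$ and apply Lemma 3. The algebra $D_h$ contains all $y_j$ and $\partial_j$, so it contains

$$\varepsilon=\sum_{s\in\Lambda_{d-r}}\frac{(-y)^s\,\partial^s}{s!}.$$

By the binomial theorem, $\varepsilon(1)=1$ and $\varepsilon(y^s)=0$ for $0\neq s\in\Lambda_{d-r}$. Hence the operators $y^{s'}\varepsilon\,\partial^s/s!$ are the matrix units for the $B_h$-basis $\{y^s\}$ of $S_h$. So

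$$D_h=\operatorname{End}_{B_h}(S_h)=\operatorname{End}_B(S)_h,$$

as required.

Now put $H=\operatorname{End}_Z(A)$, and let $E\subseteq H$ be the image of $\mu$, which is a subalgebra. Filter $H$ by

$$H_{\le n}=\{\theta\in H:\theta(A_{\le i})\subseteq A_{\le i+n}\text{ for all }i\}.$$

By (1), membership in $H_{\le n}$ can be tested on the finitely many $a_s$. So this filtration is exhaustive and bounded below, with finite-dimensional terms. Give $E$ and $H/E$ the induced filtrations. Since $\operatorname{gr}Z=B$, taking symbols embeds the algebra $\operatorname{gr}H$ in $\operatorname{End}_B(S)$.

Let $a\in A$ have degree $i$ and symbol $u$. Left multiplication by $a$ lies in $E_{\le i}$ and induces multiplication by $u$. The operator $[a,\cdot]=\mu(a\otimes1-1\otimes a)$ lies in $E_{\le i-c}$ and induces $\{u,\cdot\}$. Therefore

$$D\subseteq\operatorname{gr}E\subseteq\operatorname{gr}H\subseteq\operatorname{End}_B(S).$$

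It follows that $\operatorname{gr}(H/E)=\operatorname{gr}H/\operatorname{gr}E$ is a finitely generated $S^p$-module supported in $Y$. By (A1), the support of $H/E$ in $\operatorname{Spec}Z_0$ is empty or has codimension at least $2$. The same holds in $\operatorname{Spec}Z$, because $Z$ is a domain finite over $Z_0$. ∎

### 3.4 Smooth points and Azumaya points

Let $\mathfrak n$ be a maximal ideal of $Z$.

*Suppose that $Z_{\mathfrak n}$ is regular.* The maximal ideal $\mathfrak n\cap Z_0$ of the polynomial ring $Z_0$ is generated by a regular sequence of length $d$. This sequence is regular on the free $Z_0$-module $A$, and hence on $A_{\mathfrak n}$. By (A2), $A_{\mathfrak n}$ is free over $Z_{\mathfrak n}$.

Thus $\mu_{\mathfrak n}$ is a map between free modules of the same finite rank. If its determinant were not a unit, it would lie in a prime of height at most $1$, by Krull's theorem. Then $\mu$ would not be surjective at that prime, contrary to Lemma 4. So $\mu_{\mathfrak n}$ is bijective, and $A_{\mathfrak n}$ is Azumaya.

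*Suppose that $A_{\mathfrak n}$ is Azumaya.* By (A1), the $A$-module $A/\mathfrak nA$ has a projective resolution of finite length. Since $A_{\mathfrak n}$ is free over $Z_{\mathfrak n}$, localizing gives such a resolution over $Z_{\mathfrak n}$. As a $Z_{\mathfrak n}$-module, $A/\mathfrak nA$ is a nonzero direct sum of copies of the residue field. So $Z_{\mathfrak n}$ is regular, by (A2).

Finally, $A$ has rank $p^d/p^r$ over $Z$. Fact (A3) now gives the statements about simple modules. This proves Theorem 2. ∎

## 4. Proof of Theorem 1

We return to the finite $W$-algebra. By (W), we are in the setting of §3, with $S=k[X]^M\cong k[\Sigma]$ and $c=2$. We check the hypotheses of Theorem 2.

### 4.1 The $p$-centre

The equality $\operatorname{gr}Z_0=S^p$ is contained in [GT, §8]. We include the short argument.

Let $\xi:S(\mathfrak g)\to Z_p(\mathfrak g)$ be the ring homomorphism with $\xi(x)=x^p-x^{[p]}$ for $x\in\mathfrak g$ and $\xi(\alpha)=\alpha^p$ for $\alpha\in k$. It is surjective and $G$-equivariant. For $x\in\mathfrak m$ we have $\pi\xi(x-\chi(x))=0$. Since $\xi$ has central image, it induces an $M$-equivariant surjection

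$$\bar\xi:k[X]\to\pi(Z_p(\mathfrak g)).$$

For $x\in\mathfrak g(j)$, the element $x^{[p]}\in\mathfrak g(pj)$ has Kazhdan degree at most $pj+2<p(j+2)$. So $\xi(x)$ has symbol $x^p$. Consequently, if $0\ne u\in k[X]$ has top homogeneous component $v$, then $\bar\xi(u)$ has symbol $v^p\neq0$.

Thus $\bar\xi$ is bijective. Taking $M$-invariants gives $Z_0=\bar\xi(S)$, and so $\operatorname{gr}Z_0=S^p$.

### 4.2 The set $Y$

Invariance of $P_i$ gives $d_\eta P_i\in\mathfrak g_\eta$ for every $\eta\in\mathfrak g^*$. Put

$$\Omega=\{\eta\in\mathfrak g^*:d_\eta P_1,\dots,d_\eta P_r\text{ is a basis of }\mathfrak g_\eta\},\qquad Y=\Sigma\setminus\Omega.$$

The set $\Omega$ is defined by two open conditions: the $d_\eta P_i$ are independent, and $\dim\mathfrak g_\eta\le r$. It is stable under $G$ and under nonzero scalars.

*The complement of $\Omega$ contains no hypersurface.* By (G2), $\Omega$ contains a nilpotent element $\eta_0$. Suppose that $\mathfrak g^*\setminus\Omega$ has a component of codimension one. This component is stable under the connected group $G\times k^\times$, so it is the zero set of a homogeneous semi-invariant $P$ of positive degree. The centre of $G$ acts trivially and the derived group has no nontrivial characters, so $P$ is invariant. Then $P$ vanishes on all nilpotent elements, contradicting $\eta_0\in\Omega$.

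*The same holds for $Y\subseteq\Sigma$.* Let $\eta\in\Sigma$. Differentiating the isomorphism $M\times\Sigma\to X$ at $(1,\eta)$ gives

$$\mathfrak m\cap\mathfrak g_\eta=0,\qquad \mathfrak m^\perp=\mathfrak m\cdot\eta\ \oplus\ T_\eta\Sigma.\tag{2}$$

The differential of the action map $G\times\Sigma\to\mathfrak g^*$ at $(1,\eta)$ therefore has image

$$\mathfrak g\cdot\eta+T_\eta\Sigma=\mathfrak g\cdot\eta+\mathfrak m^\perp=(\mathfrak g_\eta\cap\mathfrak m)^\perp=\mathfrak g^*.$$

By equivariance, the action map is smooth everywhere. So $G\times Y$, the preimage of $\mathfrak g^*\setminus\Omega$, is empty or has codimension at least $2$. The same follows for $Y$ in $\Sigma$.

### 4.3 The radical of the Poisson form

Fix $\eta\in\Sigma$. The alternating form $\omega(x,y)=\eta([x,y])$ on $\mathfrak g$ has radical $\mathfrak g_\eta$. Let $V\subseteq\mathfrak g$ be the $\omega$-orthogonal of $\mathfrak m$, that is, the annihilator of $\mathfrak m\cdot\eta$. By (2), restriction of linear forms to $T_\eta\Sigma$ gives an isomorphism

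$$V/\mathfrak m\cong T_\eta^*\Sigma.$$

Under this isomorphism, the Poisson form is the form induced by $\omega$. To see this, lift nonzero $a,a'\in A$ to $u,u'\in U(\mathfrak g)$ of the same Kazhdan degrees, with symbols $F,F'$. The symbols of $a,a'$ are $F|_X,F'|_X$. These are $M$-invariant, so $d_\eta F,d_\eta F'\in V$. Since $[a,a']=\pi([u,u'])$, the bracket of the two symbols takes the value $\omega(d_\eta F,d_\eta F')$ at $\eta$, as claimed.

The $\omega$-orthogonal of $V$ is $\mathfrak m+\mathfrak g_\eta$, which lies in $V$. Hence the radical of the Poisson form is

$$(\mathfrak m+\mathfrak g_\eta)/\mathfrak m\cong\mathfrak g_\eta,$$

where the isomorphism comes from (2). Put $\varphi_i=P_i|_X\in S$. For $\eta\notin Y$, the definition of $\Omega$ shows that the $d_\eta\varphi_i$ form a basis of this radical. In particular, $\varphi_i\neq0$.

It remains to see that $\varphi_i$ is the symbol of $f_i$. The element $g_i$ is fixed by $\lambda(k^\times)$, so it is a combination of PBW monomials of weight zero. On these, the Kazhdan degree is twice the standard degree. So the Kazhdan symbol of $g_i$ is $P_i$, and that of $f_i$ is $\varphi_i$.

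All hypotheses of Theorem 2 hold. This proves parts 1 and 3 of Theorem 1.

### 4.4 The tensor product

The element $\xi(P_i)$ lies in $Z_p(\mathfrak g)\cap U(\mathfrak g)^G$ and has standard symbol $P_i^p$. By (G1) and the lifting principle, the $g^t$ with $t\in\Lambda_r$ span $U(\mathfrak g)^G$ over $k[\xi(P_1),\dots,\xi(P_r)]$. Applying $\pi$, we find that the $f^t$ span $Z_1$ over $Z_0\cap Z_1$.

Hence the elements $1\otimes f^t$ span $Z_0\otimes_{Z_0\cap Z_1}Z_1$ over $Z_0$. By part 1, multiplication sends them to a $Z_0$-basis of $Z$, so it is bijective. This proves part 2 and completes the proof of Theorem 1. ∎
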